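\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Integral Gelfand Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Iwahori-Hecke algebra, involutions, Gelfand model, Specht filtration,
Jucys-Murphy elements, multiplicity one}

\begin{abstract}
The involution model for the Iwahori-Hecke algebra of the symmetric group is
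studied without assuming semisimplicity. Over $\ZZ[q,q^{-1}]$ it is shown to be
filtered by all the Specht modules, each occurring once, and its endomorphism
ring is determined. A multiplicity one theorem follows, over every field and
for all $q\ne0,-1$.
\end{abstract}

\maketitle

\section{Introduction}

A {\it Gelfand model} for a semisimple algebra is a module in which every simple
module has multiplicity one.

A model for the symmetric group, induced from centralizers of involutions, is
described by Inglis, Richardson and Saxl~\cite{IRS}. Adin, Postnikov and
Roichman~\cite{APR} deformed it to a model for the Hecke algebra with an
indeterminate parameter. Generic Hecke algebras of other types were treated by
Marberg and Zhang~\cite{MZ1,MZ2}; see also~\cite{Z}. In prime characteristic
the model for the symmetric group was studied, under the name of twisted Foulkes
modules, in~\cite{P,GW,HT}. The purpose of this paper is to extend the main
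theorem of~\cite{APR} to arbitrary coefficient rings and invertible parameters,
including roots of unity.

\subsection{The Involution Module.}

Let $A:=\ZZ[q,q^{-1}]$ and $K:=\QQ(q)$. The Hecke algebra $H_n$ is the
$A$-algebra generated by $g_1,\dots,g_{n-1}$, subject to the braid relations and
to $(g_i-q)(g_i+1)=0$. Let $s_i=(i,i+1)$ and $I_n=\{w\in S_n\,|\,w^2=id\}$. For
$w\in I_n$ put $\bar w(i):=w(i)$ if $w(i)\ne i$, and $\bar w(i):=\infty$
otherwise. On the free $A$-module $V_n$ with basis $\{B_w\,|\,w\in I_n\}$ set
\begin{equation}\label{e.action}
g_iB_w:=\begin{cases}
-B_w, & \text{if } w(i)=i+1;\\
qB_w, & \text{if } w \text{ fixes } i \text{ and } i+1;\\
B_{s_iws_i}, & \text{if } \bar w(i)<\bar w(i+1);\\
(q-1)B_w+qB_{s_iws_i}, & \text{otherwise.}
\end{cases}
\end{equation}
This is the representation $\rho_q$ of~\cite{APR}. In the notation used there,
$g_i=qT_i^{-1}$ and $B_w=q^{\hat\ell(w)}C_w$, where $\hat\ell$ is the involutive
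length; by~\cite[Lemma 4.1]{APR}, the third case is the one in which $\hat\ell$
increases by one. The main theorem of~\cite{APR} asserts that $V_n$ is an
$H_n$-module, and that it is a Gelfand model over $\QQ(q^{1/2})$. Only the first
assertion is used below.

For $n=2k+f$ let $V_{k,f}$ be the summand of $V_n$ spanned by the involutions
with $k$ two-cycles and $f$ fixed points. For a partition $\lambda$ put
$k(\lambda):=\lambda_2+\lambda_4+\cdots$, so that $\lambda$ has
$|\lambda|-2k(\lambda)$ columns of odd length. Let $S^\lambda$ be the Specht
module over $A$, with the conventions of~\cite{Ma}.

\begin{theorem}\label{t.filtration}
$V_n$ has a filtration whose factors are the Specht modules $S^\lambda$,
$\lambda\vdash n$, each occurring once. The factors coming from $V_{k,f}$ are
those with $k(\lambda)=k$.
\end{theorem}

Specht modules are free over $A$, so the filtration survives every
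specialization. For Specht filtrations at $q=1$ see Paget~\cite{P}.

\subsection{The Commutant.}

The {\it content} of the box in row $i$ and column $j$ is
$(q^{j-i}-1)/(q-1)\in A$.

\begin{defn}\label{d.E}
Let $P$ be a polynomial over $A$ in two sets of $k$ and $n-k$ variables,
symmetric in each set. If $k(\lambda)=k$, let $P(\lambda)$ be its value at the
contents of the even rows and of the odd rows of $\lambda$; otherwise let
$P(\lambda):=0$. Let $\varphi_P$ be the endomorphism of $K\otimes V_n$ which acts
on the constituent $K\otimes S^\lambda$ as $P(\lambda)$. Denote by $\cE_n$ the
$A$-span of the $\varphi_P$, for all $k$ and $P$.
\end{defn}

\begin{theorem}\label{t.commutant}
\begin{itemize}
\item[(1)] $\End_{H_n}(V_n)=\cE_n$. This algebra is free over $A$, of rank the
number $p(n)$ of partitions of $n$.
\item[(2)] Let $R$ be a commutative $A$-algebra. If $1+q$ is not a zero divisor
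in $R$ then
$$
\End_{R\otimes H_n}(R\otimes V_n)=R\otimes\cE_n .
$$
Otherwise, for every $n\ge2$, the left hand side is not commutative.
\end{itemize}
\end{theorem}

For fixed point free involutions at $q=1$, a description of this kind is due to
Matsumoto~\cite{Mt} and to Aker and Can~\cite{AC}. The analogous statement for
the center of $H_n$ is the Dipper-James conjecture, proved by Francis and
Graham~\cite{FG}. As in~\cite{FH,Mu,FG}, the proof compares polynomial degree
with a statistic on cycle types. The triangularity which settles the case $q=1$
is not available for general $q$, and is replaced here by residue formulas.

\subsection{Multiplicity One.}

Let $F$ be a field and $0\ne q\in F$. Let $e$ be the least positive integer with
$1+q+\dots+q^{e-1}=0$, or $\infty$ if there is none.

\begin{theorem}\label{t.one}
If $q\ne-1$ then, for every simple $F\otimes H_n$-module $D$,
$$
\dim\Hom(F\otimes V_n,D)=\dim\Hom(D,F\otimes V_n)\le1 .
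$$
\end{theorem}

Write $\lambda\sim\mu$ if the even rows of $\lambda$ and $\mu$ carry the same
multiset of residues $j-i \bmod e$, and so do their odd rows.

\begin{corollary}\label{t.summands}
\begin{itemize}
\item[(1)] If $q\ne-1$ then $F\otimes V_n$ is a direct sum of pairwise
non-isomorphic indecomposable modules, one for each class of $\sim$. Each summand
is filtered by the Specht modules of its class, each occurring once.
\item[(2)] $F\otimes V_n$ is the multiplicity free direct sum of all the simple
modules if and only if $e>n$.
\end{itemize}
\end{corollary}

At $q=1$ in odd characteristic, part (1) specializes to the decomposition which
Hemmer and Turek~\cite{HT} proved for $V_{k,0}$ and conjectured for $V_{k,f}$.

Theorem~\ref{t.one} fails at $q=-1$, and its inequality may be strict; see
Section~\ref{s.remarks}. The value $q=-1$ can be reached by another action on
involutions. Let $q=\nu^2$, and let $M_n$ be the $F$-space with basis
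$\{a_w\,|\,w\in I_n\}$. Lusztig and Vogan~\cite{LV} showed that the following
formulas, where $s=s_i$ and $\ell$ is the length function, make $M_n$ an
$F\otimes H_n$-module, which is a Gelfand model for indeterminate $\nu$:
$$
g_ia_w:=\begin{cases}
\nu a_w+(\nu+1)a_{sw}, & \text{if } sw=ws,\ \ell(sw)>\ell(w);\\
(q-\nu-1)a_w+(q-\nu)a_{sw}, & \text{if } sw=ws,\ \ell(sw)<\ell(w);\\
a_{sws}, & \text{if } sw\ne ws,\ \ell(sw)>\ell(w);\\
(q-1)a_w+qa_{sws}, & \text{if } sw\ne ws,\ \ell(sw)<\ell(w).
\end{cases}
$$

\begin{theorem}\label{t.LV}
If $\operatorname{char}F\ne2$ and $\nu\ne0,-1$, then $\dim\Hom(M_n,D)\le1$ for
every simple module $D$.
\end{theorem}

Over an algebraically closed field, Theorems~\ref{t.one} and~\ref{t.LV} thus give
an involution module with multiplicity free head for every $q\ne0$, with the
single exception of $q=1$ in characteristic $2$. That case is not settled here.

\section{Proof of Theorem~\ref{t.filtration}}

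\subsection{Invariant Vectors}\label{s.invariant}

For a composition $c$ of $n$, call a vector {\it $c$-invariant} if $g_i$ acts on
it as $q$ whenever $s_i$ lies in the Young subgroup $S_c$.

Let $n=m+a$, and let $U\subseteq V_n$ be the $H_m$-module of $(1^m,a)$-invariant
vectors. By~(\ref{e.action}), $v=\sum v_wB_w$ satisfies $g_iv=qv$ if and only if
$v_w=v_{s_iws_i}$ for all $w$, and $(1+q)v_w=0$ whenever $w(i)=i+1$. Hence $U$
has a basis of orbit sums for conjugation by the permutations of the last $a$
letters, taken over the orbits in which no two of these letters are paired. The
same holds over any field in which $q\ne-1$.

Such an orbit is described by an involution in $I_m$ whose fixed points are of
two kinds: {\it tied} points, at most $a$ in number, which are paired with one of
the last $a$ letters, and {\it free} points, which are really fixed.

\begin{observation}\label{o.orbit}
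$H_m$ acts on the orbit sums by the rule~(\ref{e.action}), where $\bar w$ takes
one infinite value on tied points and a larger infinite value on free points,
and the second case refers to two fixed points of the same kind.
\end{observation}

Declaring all fixed points to be tied therefore defines an $H_m$-linear map
$\tau_a:V_m\to U$, taken to be zero on involutions with more than $a$ fixed points.

\begin{lemma}\label{l.split}
$U=\tau_a(V_m)\oplus U'$, where $U'$ is an $H_m$-module generated by vectors
which are $(1^{n-b},b)$-invariant for some $b>a$.
\end{lemma}

\begin{proof}
We have $U=\bigoplus_rU_r$, where $r$ is the number of free points, and
$U_0=\tau_a(V_m)$. Let $r\ge1$, and let $U_r^0$ be spanned by the orbit sums
whose free points are $m-r+1,\dots,m$. Moving a free point to the left past a
letter which is not free falls under the third case of~(\ref{e.action}). Thus
$U_r$ is induced from the $H_{m-r}\otimes H_r$-module $U_r^0$.

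An orbit sum in $U_r^0$ is described by some $w\in I_{m-r}$ with all fixed points
tied. Send it to $\tau_{a+r}(B_w)$, which differs from it by terms with fewer
than $r$ free points. This map is $H_{m-r}\otimes H_r$-linear. It extends to an
$H_m$-linear map $U_r\to U$ which is the identity modulo
$\bigoplus_{r'<r}U_{r'}$. Take $U'$ to be the sum of the images.
\end{proof}

\subsection{The Filtration}

If $c'$ is a rearrangement of $c$, the two parabolic subalgebras are conjugate by
a unit of $H_n$, and this unit carries the $c$-invariant vectors onto the
$c'$-invariant ones. Order partitions lexicographically. Let $V_n^{\ge\lambda}$
and $V_n^{>\lambda}$ be the submodules generated by the $\mu$-invariant vectors
with $\mu\ge\lambda$ and with $\mu>\lambda$, respectively. They are stable under
all endomorphisms of $V_n$, and $V_n^{\ge(1^n)}=V_n$.

Put $\bar\lambda=(\lambda_2,\lambda_3,\dots)$, $v_\emptyset:=1$ and
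$v_\lambda:=\tau_{\lambda_1}(v_{\bar\lambda})$. The involutions occurring in
$v_\lambda$ have $\lambda_1-\lambda_2+\lambda_3-\cdots$ fixed points.

We claim that every $(\dots,\lambda_2,\lambda_1)$-invariant vector lies in
$Av_\lambda+V_n^{>\lambda}$. By Lemma~\ref{l.split} with $a=\lambda_1$, such a
vector is congruent modulo $V_n^{>\lambda}$ to $\tau_a(v)$, where $v$ is
$(\dots,\lambda_3,\lambda_2)$-invariant. By induction,
$v\in Av_{\bar\lambda}+V_m^{>\bar\lambda}$. Inserting a part $a$ into a partition
$\mu>\bar\lambda$ gives a partition larger than $\lambda$, so that
$\tau_a(V_m^{>\bar\lambda})\subseteq V_n^{>\lambda}$. The claim follows.

Hence $V_n^{\ge\lambda}/V_n^{>\lambda}$ is generated by the image of one
$\lambda$-invariant vector. This vector defines a map to $V_n$ from the
permutation module $M^\lambda$. By Murphy's basis
theorem~\cite[4.9--4.10]{Ma}, the kernel of $M^\lambda\to S^\lambda$ is generated
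by $\mu$-invariant vectors with $\mu$ strictly dominating $\lambda$. We obtain
surjections
$$
S^\lambda\longrightarrow V_n^{\ge\lambda}/V_n^{>\lambda}.
$$
The ranks of the free modules $S^\lambda$ add up to $\#I_n$, by the
Robinson-Schensted correspondence. All the kernels thus have rank zero, and
vanish. The number of fixed points in $v_\lambda$ gives the second assertion of
the theorem.
\qed

\section{Contents}

\subsection{Adding and Deleting Letters}

Write $w\sqcup v\in I_{m+a}$ for the concatenation of $w\in I_m$ and $v\in I_a$.
The map $B_w\mapsto B_{w\sqcup v}$ is $H_m$-linear. So is the map
$\pi_v:V_{m+a}\to V_m$ which sends $B_{w\sqcup v}$ to $B_w$ and the other basis
vectors to zero. When $v$ is a single fixed point, denote these two maps by
$\iota$ and $\pi$. Put $\sigma:=\pi_{(1,2)}$.

Define $\kappa:V_{k,f}\to V_{k-1,f+1}$ as follows. If $w(n)=n$ then
$\kappa B_w:=0$. If $w(n)=j<n$ then
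$$
\kappa B_w:=q^{\#\{i<j\,|\,w(i)=i\}}B_{w'},
$$
where $w'$ is obtained by deleting $n$ and making $j$ a fixed point.

\begin{lemma}\label{l.maps}
The map $\kappa$ is $H_{n-1}$-linear, and $\pi g_{n-1}\iota=q\,\iota\pi$ on
$V_{n-1}$. On $V_{k,f}$,
\begin{equation}\label{e.cut}
\pi\kappa=q^f\sigma+q^{-1}\kappa\pi g_{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $i\le n-2$, the involutions $w$ and $w'$ fall under the same case
of~(\ref{e.action}), and $s_i$ does not change the exponent, unless one of
$i,i+1$ is $w(n)$ and the other is fixed. If $w(i)=n$ and $w(i+1)=i+1$ then
$\kappa B_{s_iws_i}=q\kappa B_w$, which gives $\kappa g_i=q\kappa=g_i\kappa$ on
both $B_w$ and $B_{s_iws_i}$. The second assertion is read off
from~(\ref{e.action}).

All three terms of~(\ref{e.cut}) vanish on $B_w$, except in two cases. If
$w(n)=n-1$ then $\pi\kappa B_w=q^f\sigma B_w$ and $\pi g_{n-1}B_w=0$. If
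$w(n)<n-1=w(n-1)$ then $\sigma B_w=0$ and
$\kappa\pi g_{n-1}B_w=q\,\pi\kappa B_w$.
\end{proof}

\subsection{The Seminormal Basis}

We use the notation
$$
X^+:=qX+1,\qquad X^-:=q^{-1}(X-1),\qquad \widetilde X:=1+(q-1)X .
$$
If $X$ is the content of the box $(i,j)$ then $\widetilde X=q^{j-i}$, and $X^+$,
$X^-$ are the contents of the boxes above and below it.

The Jucys-Murphy elements are $J_1=0$ and $J_{i+1}=q^{-1}(g_iJ_ig_i+g_i)$. The
following facts are standard~\cite[Ch.~3]{Ma}. The $J_i$ commute with each
other, $J_n$ commutes with $H_{n-1}$, and for every polynomial $Q$
\begin{equation}\label{e.commute}
g_iQ(J)-(s_iQ)(J)g_i\in A[J_1,\dots,J_n].
\end{equation}
The simple module $K\otimes S^\lambda$ has a basis $\{u_t\}$, indexed by the
standard tableaux of shape $\lambda$, on which $J_i$ acts as the content of the
letter $i$. These eigenvalues determine $t$. If the letters $i$ and $i+1$ have
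contents $Z$ and $X$, then
\begin{equation}\label{e.seminormal}
g_iu_t\in\frac{\widetilde X}{X-Z}\,u_t+Ku_{s_it},
\end{equation}
where $u_{s_it}=0$ if $s_it$ is not standard.

By Theorem~\ref{t.filtration}, $K\otimes V_{k,f}$ has a basis $\{u_t\}$ indexed
by the standard tableaux of size $2k+f$ with $k$ letters in even rows. An
$H_m$-linear map preserves the subtableau formed by the letters $1,\dots,m$.
Counting the letters in even rows we get

\begin{observation}\label{o.parity}
If the last letter of $t$ is in an even row then $\pi u_t=0$. If it is in an odd
row then $\kappa u_t=0$. If the last two letters are in odd rows then
$\sigma u_t=0$. The tableaux occurring in $\iota u_t$ are obtained from $t$ by
adding a box in an odd row.
\end{observation}

The module $V_{k,f}$ is generated by $\eps=\eps_{k,f}:=B_{s_1s_3\cdots s_{2k-1}}$.
This vector is built by concatenating $k$ two-cycles and then $f$ fixed points.
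In each tableau occurring in $\eps$, the letters $1,\dots,2i$ ($i\le k$)
therefore fill a shape with even columns. So $2i$ is in an even row, directly
below $2i-1$, and the letters $2k+1,\dots,n$ occupy the bottom boxes of the odd
columns. In particular $J_{2k}\eps=J_{2k-1}^-\eps$.

Let
$$
\Lambda_k:=A[Z_1,\dots,Z_k]^{S_k},\qquad
\cP_{k,f}:=\Lambda_k[Y_1,\dots,Y_f],\qquad \cS_{k,f}:=\cP_{k,f}^{S_f},
$$
and for $P\in\cP_{k,f}$ write
$$
P\eps:=P(J_2,J_4,\dots,J_{2k};J_{2k+1},\dots,J_n)\,\eps_{k,f}.
$$
An element of $\cS_{k,f}$ is evaluated at $\lambda$ by taking for $Z$ the
contents of the even rows, and for $Y$ those of the bottom boxes of the odd
columns. The contents of the odd rows are then $Z^+\cup Y$. The symmetric
polynomials in $Y$ are polynomials in those of $Z^+\cup Y$ and of $Z$, so these
evaluations are exactly the functions $P(\lambda)$ of Definition~\ref{d.E}. The
description of the tableaux in $\eps$ now gives

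\begin{corollary}\label{c.integral}
$\varphi_P(\eps)=P\eps$ for all $P\in\cS_{k,f}$. Hence
$\cE_n\subseteq\End_{H_n}(V_n)$.
\end{corollary}

\subsection{Residue Formulas}

Let $\Res_Y$ denote the coefficient of $Y^{-1}$ in the expansion at $Y=\infty$,
that is, the sum of the finite residues. Put
$$
G_{k,f}(Y):=\frac1Y\prod_{i=1}^k\frac{(Y-Z_i)(Y-Z_i^+)}{(Y-Z_i^-)(Y-Z_i^{++})}
\prod_{j=1}^f\frac{Y-Y_j}{Y-Y_j^+}.
$$
The coefficient of $Y^{-a-1}$ in $G_{k,f}$ lies in $\cS_{k,f}$ and has degree at
most $a$. For $k,f\ge1$ define
$$
\gamma:=-q^2\,\sigma\, g_{n-2}g_{n-3}\cdots g_{2k}:V_{k,f}\to V_{k-1,f},
$$
where the product of the $g_i$ is empty if $f=1$.

\begin{lemma}\label{l.residue}
Let $f\ge1$ and $P\in\cP_{k,f}$.
\begin{itemize}
\item[(1)] There are $m_a\in\cS_{k,f-1}$, with $m_0=1$ and $\deg m_a<a$ for
$a\ge1$, such that $\pi(P\eps)=(\alpha P)\eps$. Here $\alpha$ is the
$\cP_{k,f-1}$-linear map $Y_f^a\mapsto m_a$.
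\item[(2)] If $k\ge1$ then $\gamma(P\eps)=(\Gamma P)\eps$, where
$\Gamma P\in\cP_{k-1,f}$ is obtained from
$$
\Res_{Y_f}\frac{P\cdot G_{k,f-1}(Y_f)}{Y_f-X}
$$
by setting $Z_k=X$ and renaming $(X^+,Y_1,\dots,Y_{f-1})$ as $(Y_1,\dots,Y_f)$.
\end{itemize}
\end{lemma}

\begin{proof}
We first compute transition weights, in the manner of Kerov~\cite{Ke}. Let
$u_t\in K\otimes V_{k,f-1}$ have shape $\lambda\vdash n-1$, and let $G$ be the
value of $G_{k,f-1}$ at $\lambda$. The product telescopes along the rows to
$$
G(Y)=\prod_Z(Y-Z)\Big/\prod_X(Y-X),
$$
where $X$ runs over the contents of the addable boxes in odd rows, and $Z$ over
those of the removable boxes in even rows. The number of $X$'s exceeds the number
of $Z$'s by one, and
$\prod\widetilde Z/\prod\widetilde X=q^{-\lambda_1+\lambda_2-\cdots}=q^{1-f}$.

Apply $\iota$, project on the shape obtained by adding the box $X$, and apply
$\pi$. This is an $H_{n-1}$-linear operation, so it acts on $K\otimes S^\lambda$
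as a scalar $p_X$. Since $\pi\iota=1$, we have $\sum p_X=1$. If the letter $n-1$
of $t$ is in an even row and has content $Z$, then~(\ref{e.seminormal}) and
Observation~\ref{o.parity} give
\begin{equation}\label{e.diagonal}
\pi g_{n-1}J_n^a\iota\,u_t=\sum_X\frac{p_X\widetilde XX^a}{X-Z}\,u_t .
\end{equation}
For $a=0$ the left hand side is $q\,\iota\pi u_t=0$. So
$\sum p_X\widetilde X/(Y-X)$ vanishes at every $Z$, and is a constant multiple of
$G$. Evaluation at $Y=1/(1-q)$ determines the constant:
\begin{equation}\label{e.transition}
\sum_X\frac{p_X\widetilde X}{Y-X}=q^{f-1}G(Y).
\end{equation}

(1) We have $\pi J_n^a\iota u_t=\sum p_XX^au_t$. By~(\ref{e.transition}), this
scalar is the value at $\lambda$ of the element $m_a\in K\otimes\cS_{k,f-1}$
defined by
$$
m_0=1,\qquad m_a+(q-1)m_{a+1}=q^{f-1}\Res_YY^aG_{k,f-1}(Y).
$$
This gives the formula and the degree bound. It remains to see that $m_a$ has
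coefficients in $A$. The function $q^{f-1}YG_{k,f-1}$ is a product of factors of
the forms
$$
\frac{q(Y-X)}{Y-X^+}=1+\frac{\widetilde Y}{Y-X^+},\qquad
\frac{Y-X}{q(Y-X^-)}=1-\frac{\widetilde Y}{q(Y-X^-)}.
$$
It is therefore equal to $1+\widetilde Y\Sigma$, where $\Sigma$ is a series in
$Y^{-1}$ whose coefficients are polynomials over $A$. By the recursion,
$$
\sum_am_aY^{-a-1}=\frac{q^{f-1}G_{k,f-1}+q-1}{\widetilde Y}=\frac{1+\Sigma}{Y}.
$$

(2) The map $\kappa$ kills $J_n^a\iota u_t$. Let $Z$ be the content of the letter
$n-1$ in $t$. If this letter is in an even row then $G(Z)=0$,
and~(\ref{e.cut}), (\ref{e.diagonal}) and~(\ref{e.transition}) yield
\begin{equation}\label{e.step}
-q^2\sigma J_n^a\iota\,u_t=\Big(\Res_Y\frac{Y^aG(Y)}{Y-Z}\Big)\kappa u_t .
\end{equation}
If it is in an odd row then both sides vanish.

Let $h:=g_{n-2}\cdots g_{2k}$. Let $N_j\subseteq K\otimes V_{k,f-1}$ be spanned
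by the tableaux in which all the letters greater than $j$ are in odd rows. This
space is stable under the Jucys-Murphy elements and under $g_i$ for $i\ne j$.
Moreover, $\eps\in N_{2k}$, $N_j\subseteq N_{j+1}$ and $\kappa N_{n-2}=0$. Move a
polynomial $Q(J)$ to the left through $h$, using~(\ref{e.commute}). The error
term in which $g_j$ is omitted sends $\eps$ into $N_j$. Hence
$$
\kappa\,h\,Q(J_1,\dots,J_{n-1})\,\eps=
\kappa\,Q(J_1,\dots,J_{2k-1},J_{n-1},J_{2k},\dots,J_{n-2})\,h\,\eps .
$$

Now let $P=P_0Y_f^a$ with $P_0\in\cP_{k,f-1}$, so that
$\gamma(P\eps)=-q^2\sigma J_n^a\iota\,h(P_0\eps)$. In~(\ref{e.step}), $Z$ stands
for $J_{n-1}$, and the coefficients of $G$ are $H_{n-1}$-endomorphisms, so they
commute with $h$. The last display moves $J_{n-1}$ to the right of $h$, where it
becomes $J_{2k}$. Thus
$$
\gamma(P\eps)=\kappa\,h\,
\Big(P_0\Res_Y\frac{Y^aG_{k,f-1}(Y)}{Y-J_{2k}}\Big)\eps_{k,f-1}.
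$$
Replace $J_{2k}$ by $J_{2k-1}^-$ throughout, and use the same display to move the
resulting polynomial to the left of $\kappa h$. Since
$\kappa h\eps_{k,f-1}=\eps_{k-1,f}$, the result is $(\Gamma P)\eps$.
\end{proof}

\section{The Commutant}

Let $p(k,f)$ be the number of partitions of $2k+f$ with $f$ odd columns; it is
zero for $k<0$. Such a partition either has a column of length one, which may be
deleted, or all its odd columns may be shortened by two. Hence
\begin{equation}\label{e.count}
p(k,0)=p(k),\qquad p(k,f)=p(k,f-1)+p(k-f,f)\quad(f\ge1).
\end{equation}

\subsection{A Symmetry Lemma}

Let $x_m:=(1,2m)(2,3)(4,5)\cdots(2m-2,2m-1)$. On $V_{k,0}$ we have
$\pi_{x_m}=\pi\sigma^{m-1}\kappa$. For a composition $c=(c_1,\dots,c_r)$ of $k$
and $v\in V_{k,0}$, let $\omega_c(v)$ be the coefficient of
$B_{x_{c_1}\sqcup\dots\sqcup x_{c_r}}$ in $v$.

\begin{lemma}\label{l.order}
Suppose that, over a given field, $\End(V_{j,0})$ is commutative for all
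$j\le k$. Then, for $\varphi\in\End(V_{k,0})$, the value $\omega_c(\varphi\eps)$
does not depend on the order of the parts of $c$.
\end{lemma}

\begin{proof}
Let $w_0$ be the longest element of $S_{2k}$, and let $\eta B_w:=B_{w_0ww_0}$.
By~(\ref{e.action}), $\eta g_i=g_{2k-i}\eta$ on $V_{k,0}$. So $g_{w_0}^{-1}\eta$
is an endomorphism, and $\eta$ commutes with $\varphi$. It fixes $\eps$ and
reverses the order of the blocks $x_{c_i}$. Thus $c$ may be reversed.

Now let $j=c_1+\dots+c_i$. Appending $k-j$ two-cycles, applying $\varphi$, and
then applying $\pi_{x_{c_{i+1}}\sqcup\dots\sqcup x_{c_r}}$ gives an endomorphism
of $V_{j,0}$. Thus every initial segment of $c$ may be reversed, and these
reversals generate all rearrangements.
\end{proof}

\subsection{A Lower Bound}

\begin{proposition}\label{p.lower}
There is an $A$-linear map $V_{k,f}\to A^{p(k,f)}$ whose restriction to
$\cS_{k,f}\,\eps$ is surjective.
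\end{proposition}

\begin{proof}
Two remarks will be used in both cases below. First, a square matrix over $A$ is
invertible if it is injective over every residue field of $A$. Second, let $Q$ be
a polynomial in $Y$ with leading term $bY^a$, $a\ge1$, and let
$G=Y^{-1}+O(Y^{-2})$, where neither $Q$ nor $G$ involves $X$. Then
\begin{equation}\label{e.leading}
\Res_Y\frac{QG}{Y-X}=bX^{a-1}+\text{lower powers of }X .
\end{equation}

\medskip
\noindent{\bf Case (a).} $f=0$. For $P\in\Lambda_k$ we have
$\kappa(P\eps)=(\delta P)\eps$, where $\delta P:=P(Z_1,\dots,Z_{k-1},Y^-)$. By
Lemma~\ref{l.residue},
$$
(-q^2)^{m-1}\pi_{x_m}(P\eps)=(\alpha\Gamma^{m-1}\delta P)\,\eps .
$$
The maps $\alpha$ and $\delta$ do not raise the total degree, and $\Gamma$ lowers
it by at least one. The leading part of $\alpha$ is evaluation at $Y=0$. Those of
$\delta$ and $\Gamma$ are obtained by replacing each operation $X\mapsto X^\pm$
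by $X\mapsto q^{\pm1}X$. They are unaffected by an extra variable $Z_i=0$. So
they define operators $\bar\alpha,\bar\delta,\bar\Gamma$ on $\Lambda[Y]$, where
$\Lambda=\bigoplus\Lambda^d$ is the ring of symmetric functions over $A$.

Here $\bar\delta$ is the automorphism of $\Lambda[Y]$ which fixes $Y$ and adjoins
$q^{-1}Y$ to the alphabet. The operator $\bar\Gamma$ is a map of the
form~(\ref{e.leading}), followed by $X=q^{-1}Y$ and by $\bar\delta$. Hence
$\ker\bar\Gamma=\Lambda$ over every field.

Put $D_m:=\bar\alpha\bar\Gamma^{m-1}\bar\delta:\Lambda\to\Lambda$; note that
$D_1=1$. Let $c$ be a composition of $k$ with $r$ parts, and let $d:=k-r$. Then
$\omega_c(P\eps)=0$ if $\deg P<d$, and
\begin{equation}\label{e.top}
(-q^2)^d\,\omega_c(P\eps)=D_{c_1}\cdots D_{c_r}P\qquad(P\in\Lambda^d).
\end{equation}
Lemma~\ref{l.order} applies over $K$, by Theorem~\ref{t.filtration}. So the
functional~(\ref{e.top}) depends only on the partition of $d$ formed by the
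numbers $c_i-1$. Letting $k$ vary, we get $p(d)$ functionals on $\Lambda^d$.

We claim that they form a basis of the dual of $\Lambda^d$. This is clear for
$d=0$. Let $d\ge1$ and suppose that, over some field, they all vanish on
$P\in\Lambda^d$. By induction on $d$, $D_mP=0$ for all $m\ge2$. The elements
$Q_j:=\bar\Gamma^j\bar\delta P$ vanish for $j>d$. If $j\ge1$ and $Q_{j+1}=0$,
then $Q_j\in\Lambda$, so $Q_j=\bar\alpha Q_j=D_{j+1}P=0$. It follows that
$Q_1=0$, that is, $\bar\delta P$ does not involve $Y$. Then $P$ involves none of
its variables, and $P=0$. This proves the claim.

In particular, the functionals~(\ref{e.top}) of the partitions $c\vdash k$ with
$k-d$ parts take arbitrary prescribed values on $\Lambda^d$. Choosing the
homogeneous components of $P$ from the top degree down, we see that
$(\omega_c)_{c\vdash k}$ maps $\Lambda_k\eps$ onto $A^{p(k)}$.

\medskip
\noindent{\bf Case (b).} $f\ge1$. By~(\ref{e.count}) and induction on $n$, it
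suffices to show that
\begin{equation}\label{e.onto}
(\pi,\gamma^f):\ \cS_{k,f}\,\eps\longrightarrow
\cS_{k,f-1}\,\eps\oplus\cS_{k-f,f}\,\eps
\end{equation}
is well defined and surjective, the second component being omitted if $k<f$.
For $P\in\cS_{k,f}$ define $\beta P\in\Lambda_k[X_1,\dots,X_f]$ by
$$
\beta P:=\Res_{Y_1}\cdots\Res_{Y_f}\ P\prod_{i}\frac{G_{k,0}(Y_i)}{Y_i-X_i}
\prod_{i<j}\frac{Y_j-Y_i}{Y_j-Y_i^+}\cdot\frac{Y_i-X_j^-}{Y_i-X_j}.
$$
The substitution in Lemma~\ref{l.residue}(2) multiplies $G(Y)$ by
$(Y-X^-)/(Y-X)$. Therefore, for $k\ge f$, $\Gamma^fP$ is obtained from $\beta P$
by setting $X_i=Z_{k-f+i}=Y_i^-$. This specialization maps
$\Lambda_k[X]^{S_f}$ onto $\cS_{k-f,f}$. So it is enough to prove that
$(\alpha,\beta)$ is a bijection
$$
\cS_{k,f}\longrightarrow\cS_{k,f-1}\oplus\Lambda_k[X_1,\dots,X_f]^{S_f}.
$$

We first check that $\beta P$ is symmetric. Write $u=Y_{i+1}$, $v=Y_i$,
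$x=X_{i+1}$ and $y=X_i$. Up to a factor symmetric both in $u,v$ and in $x,y$, the
integrand is
$$
\frac{u-v}{u-v^+}\,(v-x^-)(u-y).
$$
Subtracting the same expression with $x$ and $y$ interchanged leaves
$-q^{-1}(x-y)(u-v)$. The difference of the two integrands thus has no pole
linking $u$ and $v$, and its expansion is antisymmetric in $u,v$. Its coefficient
of $u^{-1}v^{-1}$ is zero, as required.

Now grade by the degree in the variables $X_i$ and $Y_i$ only. The leading part
of $\alpha$ is $Y_f\mapsto0$. The map $\beta$ lowers degrees by at least $f$. Its
leading part $\bar\beta$ is obtained by replacing $G_{k,0}(Y)$ by $Y^{-1}$ and
$X^\pm$ by $q^{\pm1}X$. In degree $d$ the leading parts come from a map
$$
A[Y_1,\dots,Y_f]^{S_f}_d\longrightarrow
A[Y_1,\dots,Y_{f-1}]^{S_{f-1}}_d\oplus A[X_1,\dots,X_f]^{S_f}_{d-f}
$$
between free modules of equal rank. We show that it is injective over any field.
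A nonzero symmetric $P$ which vanishes at $Y_f=0$ is divisible by
$Y_1\cdots Y_f$. Take the residues one at a time. The residue in $Y_j$ has the
form~(\ref{e.leading}), and is linear over the remaining variables. So it takes a
nonzero multiple of $Y_1\cdots Y_j$ to a nonzero multiple of
$Y_1\cdots Y_{j-1}$. Thus $\bar\beta P\ne0$.

The leading part of $(\alpha,\beta)$ is therefore bijective in each degree, and
so $(\alpha,\beta)$ is bijective. This proves~(\ref{e.onto}).
\end{proof}

Apply the maps of Proposition~\ref{p.lower}, for all $k$, to the
$V_{k,f}$-component of $\varphi(\eps_{k,f})$. This gives a linear map
$\End_A(V_n)\to A^{p(n)}$ which is surjective on $\cE_n$. Since $\cE_n$ is
torsion free of rank at most $p(n)$, we conclude

\begin{corollary}\label{c.summand}
$\cE_n$ is free of rank $p(n)$, and is a direct summand of the $A$-module
$\End_A(V_n)$. Its part acting on $V_{k,f}$ has rank $p(k,f)$.
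\end{corollary}

\subsection{An Upper Bound}

By~(\ref{e.action}), each $g_i$ is self-adjoint for the unimodular form
\begin{equation}\label{e.form}
\langle B_v,B_w\rangle:=\delta_{v,w}\,q^{\hat\ell(w)}.
\end{equation}

\begin{proposition}\label{p.upper}
Let $n=2k+f=2k'+f'$. Over a field in which $q\ne0,-1$, the space
$\Hom(V_{k,f},V_{k',f'})$ is zero if $k\ne k'$, and has dimension at most
$p(k,f)$ if $k=k'$.
\end{proposition}

\begin{proof}
Use induction on $n$, the case $n=0$ being trivial. Modules with a negative index
are zero. Passing to adjoints, we may assume that $f\ge1$ or $f=f'=0$.

\medskip
\noindent{\bf Case (a).} $f\ge1$. A homomorphism $\varphi$ gives
$\pi\varphi\iota\in\Hom(V_{k,f-1},V_{k',f'-1})$. By~(\ref{e.count}) and
induction, it suffices to embed the space of all $\varphi$ with
$\pi\varphi\iota=0$ into $\Hom(V_{k-f,f},V_{k'-f,f'})$.

Such a $\varphi$ is determined by the $H_{2k}$-linear map $\psi:=\varphi\iota^f$
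on $V_{k,0}$. The image of $\psi$ consists of $(1^{2k},f)$-invariant vectors
killed by $\pi$. In the terms of Subsection~\ref{s.invariant}, it lies in the
span of the orbit sums with exactly $f$ tied points. If $2k<f$ there are none.
Otherwise let $L:=\{2k-f+1,\dots,2k\}$, $b:=(1,f+1)(2,f+2)\cdots(f,2f)$ and
$$
\chi:=\pi_b\psi:V_{k,0}\to V_{k'-f,f'}.
$$
The map $\pi_b$ reads the coefficients of the orbit sums whose set of tied points
is $L$.

If $\psi\ne0$ then $\chi\ne0$. Indeed, among the orbit sums occurring in vectors
$\xi$ of the image of $\psi$, choose one in which the sum of the tied points is
maximal. Suppose that $i<2k$ is tied and $i+1$ is not. Then $g_i$ acts on this
orbit sum and its $s_i$-conjugate by a matrix with nonzero off-diagonal entries.
The conjugate therefore occurs in $\xi$ or in $g_i\xi$, a contradiction. So the
set of tied points is $L$.

By Observation~\ref{o.orbit}, $\chi g_i=q\chi$ whenever $i,i+1\in L$. As
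$q\ne-1$, it follows that $\chi B_w=0$ if $w$ pairs two letters of $L$. For the
other $w$ we get $\chi B_w=q^r\chi B_{w^*}$, where $r$ is the number of
inversions of $w$ on $L$, and $w^*$ is the conjugate of $w$ under the
permutations of $L$ which is increasing on $L$. The map
$\kappa^f:V_{k,0}\to V_{k-f,f}$ obeys the same two rules, and sends the vectors
$B_{w^*}$ bijectively to a basis. Hence $\chi=\chi'\kappa^f$ for a unique
$\chi'$, which is $H_{2k-f}$-linear. The required embedding is
$\varphi\mapsto\chi'$.

\medskip
\noindent{\bf Case (b).} $f=f'=0$. For $1\le j\le k$, the bijection
$\kappa:V_{j,0}\to V_{j-1,1}$ embeds $\End(V_{j,0})$ into $\End(V_{j-1,1})$. The
latter algebra is commutative, by induction and Corollary~\ref{c.summand}. So
Lemma~\ref{l.order} applies.

If $\theta\in\End(V_{j,1})$ is nonzero then, by Case (a), so is one of the
endomorphisms $\pi\theta\iota$ and $\sigma\theta\iota\kappa^{-1}$. They send
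$\eps$ to $\pi\theta\eps$ and to $\sigma\theta\eps$, respectively. Let
$0\ne\varphi\in\End(V_{k,0})$, and iterate, starting from
$\theta=\kappa\varphi\kappa^{-1}$. We find $m$ such that
$\pi\sigma^{m-1}\kappa\varphi\eps=\varphi'\eps$ for some nonzero
$\varphi'\in\End(V_{k-m,0})$. Continuing with $\varphi'$, we find a composition
$c$ with $\omega_c(\varphi\eps)\ne0$. By Lemma~\ref{l.order}, $c$ may be taken to
be a partition. Hence the dimension is at most $p(k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.commutant}}

By Corollary~\ref{c.summand}, $C:=\End_A(V_n)/\cE_n$ is a finitely generated
projective $A$-module. Consider the map
$$
\partial:C\to\End_A(V_n)^{n-1},\qquad
\varphi\mapsto(g_i\varphi-\varphi g_i)_i .
$$
The equality in (2) holds for $R$ exactly when $R\otimes\partial$ is injective.
By Proposition~\ref{p.upper}, this is so for every residue field of
$A':=A[(1+q)^{-1}]$. Hence $A'\otimes\partial$ is a split injection, and remains
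injective over every $A'$-algebra. If $1+q$ is not a zero divisor in $R$, then
$R\otimes C$ embeds into $R[(1+q)^{-1}]\otimes C$, so $R\otimes\partial$ is
injective. The choice $R=A$ gives (1).

Finally, let $n\ge2$ and $(1+q)r=0$ with $0\ne r\in R$. Then
$B_{id}\mapsto r\sum_{i<j}B_{(i,j)}$ is a nonzero homomorphism from
$R\otimes V_{0,n}$ to $R\otimes V_{1,n-2}$. It does not commute with the
projection on $R\otimes V_{0,n}$.
\qed

\section{Multiplicity One}

Call a bilinear form {\it invariant} if every $g_i$ is self-adjoint for it.
Recall from~\cite[Ch.~2--3]{Ma} that the simple $F\otimes H_n$-modules are
indexed by the partitions with $\lambda_i-\lambda_{i+1}<e$ for all $i$. Each of
them is absolutely simple and carries a nondegenerate symmetric invariant form.
The following is a version of the Gelfand-Kazhdan criterion~\cite{GK}.

\begin{lemma}\label{l.GK}
If every invariant bilinear form on a module $M$ is symmetric, then
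$\dim\Hom(M,D)\le1$ for every simple module $D$.
\end{lemma}

\begin{proof}
Let $\theta,\theta':M\to D$ be nonzero, hence surjective. The invariant form
$\langle\theta x,\theta'y\rangle$ has left radical $\ker\theta$ and right radical
$\ker\theta'$. These are equal by symmetry, so $\theta'$ is a scalar multiple of
$\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.one}}

The $J_i$ are self-adjoint for the form~(\ref{e.form}), so the $u_t$ are
pairwise orthogonal. Hence every element of $\cE_n$ is self-adjoint. By
Theorem~\ref{t.commutant}, every invariant form on $F\otimes V_n$ is
$\langle\varphi x,y\rangle$ for some $\varphi\in F\otimes\cE_n$, and is therefore
symmetric. Lemma~\ref{l.GK} gives the inequality. The equality follows by taking
adjoints.
\qed

\subsection{Proof of Corollary~\ref{t.summands}}

(1) The evaluations at partitions embed $\cE_n$ into $A^{p(n)}$, a finite ring
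extension. The induced map of spectra is surjective, and remains so after base
change. So every maximal ideal of $F\otimes\cE_n$ is the kernel of the evaluation
at some $\lambda$. Two partitions give the same evaluation if and only if their
even rows, and also their odd rows, have the same multiset of contents in $F$;
that is, if and only if $\lambda\sim\mu$.

The primitive idempotents of the commutative algebra $\End(F\otimes V_n)$ thus
correspond to the classes of $\sim$. Their images are indecomposable, with no
nonzero homomorphisms between distinct ones. Since $\varphi_P$ preserves the
filtration of Theorem~\ref{t.filtration} and acts on the factor $S^\lambda$ as
$P(\lambda)$, each image has the stated factors.

(2) If $e>n$ then the algebra is semisimple and the Specht modules are its simple
modules~\cite[Ch.~3]{Ma}, so Theorem~\ref{t.filtration} applies. Conversely, let
$n\ge2$ and let $F\otimes V_n$ be the multiplicity free sum of all the simple
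modules. Its commutant is commutative, hence of dimension $p(n)$ by
Theorem~\ref{t.commutant}. So there are $p(n)$ simple modules, and $e>n$.
\qed

\subsection{Proof of Theorem~\ref{t.LV}}

Put $a:=a_{id}$, and write $H_m$ for $F\otimes H_m$. We claim that for
$2\le m\le n$
\begin{equation}\label{e.generate}
H_ma=\operatorname{span}\{a_w\,|\,w\in I_m\}=H_{m-1}a+H_{m-1}g_{m-1}a .
\end{equation}
Use induction on $m$. If $w(m)=m$ then $a_w\in H_{m-1}a$. If $w(m)=j<m$, let
$w'\in I_{m-2}$ be obtained by deleting this two-cycle and relabelling. Then
$$
(\nu+1)a_w=g_j\cdots g_{m-2}(g_{m-1}-\nu)a_{w'},
$$
where $a_{w'}\in H_{m-2}a$ and $H_{m-2}$ commutes with $g_{m-1}$. This
proves~(\ref{e.generate}).

By Lemma~\ref{l.GK}, it suffices to show that a skew-symmetric invariant form $b$
on $M_n$ is zero. By~(\ref{e.generate}), $b$ is determined by the values
$b(a,ha)$ with $h\in H_n$. Consider more generally $b(xa,yha)$, where $h\in H_m$
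and $x,y$ are products of generators $g_i$ with $i\ge m$, no generator occurring
twice in the word $xy$. The algebra $H_{m-1}$ commutes with $x$ and $y$.
So~(\ref{e.generate}) and invariance express this value as
$$
b(xh'a,ya)+b(xh''a,yg_{m-1}a)\qquad(h',h''\in H_{m-1}).
$$
Up to the order of the arguments, these are values of the same kind with $m-1$ in
place of $m$. Hence $b$ is determined by the values $b(a,ca)$, where $c$ is a
product of distinct generators. We show that these vanish, by induction on the
length of $c$.

The two expressions for $a_{s_is_{i+1}s_i}$ give
$$
g_{i+1}(g_i-\nu)a=g_i(g_{i+1}-\nu)a .
$$
By the induction hypothesis, $b(a,ca)$ is therefore unchanged when the last two
factors of $c$ are interchanged. By invariance, the same holds for the first two.

Up to commutations, $c$ is an orientation of a union of paths, each edge pointing
to the later factor. The two factors joined by an edge can be brought to the
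beginning or to the end of $c$ if the neighboring edges all point away from that
edge or all point towards it. Thus we may reverse any end edge of a path, and any
edge whose two neighbors have opposite directions along the path. These moves
push a change of direction along a path, and create or remove one at its ends. So
they connect all the orientations. In particular, if $c^*$ is the reversed
product then
$$
b(a,ca)=b(a,c^*a)=b(ca,a)=-b(a,ca).
$$
Since $\operatorname{char}F\ne2$, this value is zero.
\qed

\section{Remarks and Questions}\label{s.remarks}

The hypothesis $q\ne-1$ in Theorem~\ref{t.one} is necessary for every $n\ge2$.
At $q=-1$ the map $B_w\mapsto(-1)^{\hat\ell(w)}$ sends each of the modules
$V_{k,f}$ onto the same one dimensional module.

The inequality in Theorem~\ref{t.one} cannot be replaced by an equality. Let
$n=5$, $q=1$ and $\operatorname{char}F=5$. The classes of $\sim$ are
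$$
\{(5)\},\quad\{(4,1),(3,1^2)\},\quad\{(3,2)\},\quad\{(2^2,1)\},\quad
\{(2,1^3),(1^5)\}.
$$
The first summand is one dimensional. The others are projective, being summands
of modules induced from subgroups of order prime to $5$. So the head has five
constituents, while there are six simple modules.

\begin{question}
Which simple modules occur in the head of $F\otimes V_n$?
\end{question}

\begin{question}
Is there a combinatorial action of $S_n$ on the $\ZZ$-span of its involutions
which is a Gelfand model over $\QQ$ and has a multiplicity free head modulo $2$?
\end{question}

\begin{question}
For which parameters do the analogues of Theorems~\ref{t.commutant}
and~\ref{t.one} hold for the models of types $B_n$ and $D_{2n+1}$ constructed
in~\cite{MZ1}?
\end{question}

\end{document}
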